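# A short proof of Viada's non-density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viada proved that a functorial Bogomolov bound implies the following. On a transverse subvariety of dimension $d$ of an abelian variety, the points of bounded height that lie close to a subgroup of codimension at least $d+1$, translated by a group $\Gamma$ of finite rank, are not Zariski dense. We give a short proof of this theorem and of its weak-transverse form. The main step is to round a dilated orthogonal projector to a nearby endomorphism. The proof gives a closed formula for the admissible distance, and this distance does not depend on $\Gamma$.

## 1. The theorem

All varieties and points are defined over $\overline{\mathbb Q}$. Let $A$ be an abelian variety with a symmetric ample line bundle $L$, and put $\|x\|=\hat h_L(x)^{1/2}$. Another choice of $L$, or the maximum norm on a product used in [V], changes this seminorm by an explicitly bounded factor.

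Let $V\subset A$ be an irreducible subvariety of dimension $d$. It is *weak-transverse* if it lies in no proper algebraic subgroup, and *transverse* if it lies in no translate of one. For $K,\varepsilon\ge0$ and a subgroup $\Gamma\subset A$, put
$$\mathcal O_\varepsilon=\{\xi\in A:\|\xi\|\le\varepsilon\},\qquad V_K=V\cap\mathcal O_K,\qquad \Gamma_\varepsilon=\Gamma+\mathcal O_\varepsilon .$$
For $F\subset A$, put
$$S_k(V_K,F)=V_K\cap\bigcup_{\operatorname{codim}B\ge k}(B+F),$$
where $B$ runs over abelian subvarieties.

### The hypothesis

Let $X\subsetneq A$ be transverse, with finite stabilizer and codimension $q$. For an isogeny $\psi:A\to A$, write
$$\mu_\psi(X)=\inf\big\{r:\{x\in X:\|\psi x\|\le r\}\text{ is Zariski dense in }X\big\},\qquad R_\psi=\frac{\deg_{\psi^*L}A}{\deg_{\psi^*L}X}.$$
The functorial Bogomolov bound [V, Conjecture 1.4] asserts that, for $\eta>0$,
$$\mu_\psi(X)>c\,\min_{\pm}R_\psi^{\frac1{2q}\pm\eta},$$
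with $c>0$ independent of $X$ and $\psi$. We need only the following consequence, obtained by taking $\theta=\frac1{2q}-\eta$ with $\eta$ small.

> **(B)** There are $0<c\le1$ and $0<\theta\le\frac12$ such that $\mu_\psi(X-y)\ge cR_\psi^\theta$ for every $y\in A$ and every isogeny $\psi$ with $R_\psi\ge1$.

The bound concerns transverse varieties with finite stabilizer, so for a general $V$ it is applied to a reduced variety. Let $H$ be the smallest abelian subvariety such that $V$ lies in a translate $H+p$. Let $S\subset H$ be the identity component of the stabilizer of $V$. Choose a surjective homomorphism $\pi:H\to A'$ whose kernel has identity component $S$, for example the quotient map, and a symmetric ample $L'$ on $A'$. Then
$$X=\pi(V-p)$$
is transverse in $A'$ and has finite stabilizer. We call it the *reduction* of $V$. If $V$ is already transverse with finite stabilizer, we take $X=V$.

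**Theorem** (Viada [V, Theorem 1.2], with $\varepsilon$ uniform in $\Gamma$). *Assume (B) for the reduction of $V$. (If $V$ is a translate of an abelian subvariety, assume nothing.) For every $K\ge0$ there is an explicit $\varepsilon>0$ such that:*

*(i) if $V$ is weak-transverse, then $S_{d+1}(V_K,\mathcal O_\varepsilon)$ is not Zariski dense in $V$;*

*(ii) if $V$ is transverse, then $S_{d+1}(V_K,\Gamma_\varepsilon)$ is not Zariski dense in $V$, for every subgroup $\Gamma$ of finite rank.*

The values of $\varepsilon$ are given in (2), (6) and (8).

In [V] the hypothesis is worded as "Conjecture 1.4 holds for $V$". The proof there passes to the reduction. It then applies the conjecture to the translates of the reduction and to their images in quotients [V, Proposition 4.1]. We use only the translates, so we assume no more than [V] does.

### Previous work

Viada first treated powers of an elliptic curve [V1, V2], and then the general case [V]. Her proof, surveyed in [CL, §4.5], is the simplest one I know. It has the following steps:

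- Decompose $A$ into simple factors, and bring the equations of subgroups into "weighted" and "special" normal forms by Gaussian elimination.
- Choose suitable generators $\gamma$ of $\Gamma$ by geometry of numbers, and pass to $V\times\gamma$.
- Approximate the equations by Dirichlet's theorem.
- Treat small and large morphisms separately, with two different bounds for essential minima.

Galateau [G] proved a nearly optimal Bogomolov bound when $A$ has a positive density of ordinary primes. Checcoli, Veneziano and Viada [CVV] deduced a version for isogenies.

The case $\varepsilon=0$ belongs to the Zilber–Pink conjecture. Habegger and Pila [HP] proved that conjecture for curves in abelian varieties. A proof for all subvarieties was announced by OpenAI in September 2026, as reported in [Sm]; I have not seen that preprint. The Zilber–Pink statement does not itself provide an explicit $\varepsilon>0$. None of these results is used in our proof.

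### What is new

Let $P$ be the orthogonal projector that kills a subgroup $B$. We round $NP+\text{constant}$ to an endomorphism $\psi$, with **one scale $N$ for all $B$**. This produces an isogeny from a finite set, to which (B) applies directly. All four steps listed above disappear.

The result is also stronger in three ways:

- $\varepsilon$ does not depend on $\Gamma$. The value in [V] depends on the rank and generators of $\Gamma$.
- $1/\varepsilon$ grows polynomially in $K$, with an exponent depending only on $\theta$.
- Any exponent $\theta>0$ in (B) suffices.

Some ideas are borrowed. The comparison of a degree $N^{2d+2}$ with a degree $N^{2d}$ is Viada's, and inequality (7) is a coordinate-free relative of the estimates in [V, §5.1]. Covering a bounded part of $\Gamma$ by small balls is familiar from Poonen [P] and Rémond [R]. Approximation in real spaces of homomorphisms appears in the work of Rémond and of Habegger; see [Ha].

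## 2. Standard facts

We use only textbook material on abelian varieties [BL, Chapters 1, 4, 5] and on canonical heights [HS, §B.5].

Let $T=\operatorname{Lie}A(\mathbb C)$, with the positive definite Hermitian form of $L$. Let $\omega$ be the invariant $(1,1)$-form representing $c_1(L)$. Put
$$E_{\mathbb Q}=\operatorname{End}(A)\otimes\mathbb Q,\qquad E=\operatorname{End}(A)\otimes\mathbb R .$$
The finite-dimensional algebra $E$ acts faithfully on $T$. We write $|f|$ for the operator norm of $f\in E$ on $T$.

The algebra $E$ also acts on $A(\overline{\mathbb Q})\otimes\mathbb R$, where the Néron–Tate pairing $\langle\,,\rangle$ is positive definite. Whenever we apply elements of $E$ to points, we compute in this space. Torsion is harmless, because $\mathcal O_\varepsilon$ is stable under translation by torsion points.

**Heights.** For $f\in E$ we have
$$\|fx\|\le|f|\,\|x\|.\tag{1}$$
Indeed, the Rosati involution $\dagger$ is the adjoint both on $T$ and for the Néron–Tate pairing. The element $|f|^2-f^\dagger f$ is positive semidefinite on $T$. Its square root $u$ is a real polynomial in it, so $u\in E$ and $u^\dagger=u$. Hence $|f|^2\|x\|^2-\|fx\|^2=\|ux\|^2\ge0$.

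**Projectors.** Suppose $A=B+B_1$, where $B$ and $B_1$ are abelian subvarieties with finite intersection. Then the projection onto $B_1$ along $B$ lies in $E_{\mathbb Q}$. By Poincaré's reducibility theorem, we may take for $B_1$ the orthogonal complement $B^\perp$. We denote this projection by $P_B$. It kills $B$, and acts on $T$ as an orthogonal projector of rank $\operatorname{codim}B$. In particular $|P_B|\le1$ and $|1-P_B|\le1$.

**Degrees.** For an isogeny $\psi$ and a subvariety $X$ of dimension $d$,
$$\deg_{\psi^*L}A=|\det(\psi|T)|^2\deg_LA,\qquad \deg_{\psi^*L}X=\int_X(\psi^*\omega)^d\le|\psi|^{2d}\deg_LX .$$
The inequality holds because $0\le\psi^*\omega\le|\psi|^2\omega$.

**Rounding.** $\operatorname{End}(A)$ is a lattice in $E$. Fix $\rho\ge1$ such that every element of $E$ is within distance $\rho$ of this lattice. If $(\tau_i)$ is a $\mathbb Z$-basis, then $\rho=\max(1,\frac12\sum|\tau_i|)$ will do.

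## 3. The main case

**Proposition.** *Let $X\subsetneq A$ be transverse of dimension $d$, with finite stabilizer, and suppose it satisfies (B). Put*
$$\varepsilon=\varepsilon_0(K):=\frac{1}{2^d\sqrt{\deg_LX}}\left(\frac{c}{3\rho(K+3)}\right)^{1/(2\theta)}.\tag{2}$$
*Then $S_{d+1}(X_K,\Gamma_\varepsilon)$ is not Zariski dense in $X$, for every $\Gamma$ of finite rank.*

*Proof.* Put $N=1/\varepsilon$ and $\Lambda=3\rho(K+3)$. Since $c\le1$ and $\theta\le\frac12$, we have $N\ge\Lambda\ge3\rho$.

Let $U$ be the $\mathbb Q$-span of the elements $f\gamma$ with $f\in E_{\mathbb Q}$ and $\gamma\in\Gamma$. It is finite-dimensional. So there is a finite set $Y\subset A$ such that every element of $U$ of norm at most $K+1$ is within $\varepsilon$ of a point of $Y$.

Let $x\in S_{d+1}(X_K,\Gamma_\varepsilon)$. Write $x=b+\gamma+\xi$, where $b\in B$, $\operatorname{codim}B\ge d+1$, $\gamma\in\Gamma$ and $\|\xi\|\le\varepsilon$. Put $P=P_B$. The element $P\gamma=Px-P\xi$ of $U$ has norm at most $K+1$. We can therefore choose $y\in Y$ and $\psi\in\operatorname{End}(A)$ with
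$$\|y-P\gamma\|\le\varepsilon,\qquad |\psi-(NP+2\rho)|\le\rho .$$
Since $|\psi|\le N+3\rho\le2N$, **only finitely many pairs $(\psi,y)$ occur** as $x$ varies.

*The point $\psi(x-y)$ has small norm.* We have $\|Px-y\|\le2\varepsilon$. Hence
$$\|P(x-y)\|=\|P(Px-y)\|\le2\varepsilon,\qquad \|x-y\|\le\|(1-P)x\|+2\varepsilon\le K+2 .$$
As $|\psi-NP|\le3\rho$, inequality (1) gives
$$\|\psi(x-y)\|\le 2N\varepsilon+3\rho(K+2)\le\Lambda-1.\tag{3}$$

*The essential minimum is large.* On $T$, the Hermitian operator $NP+2\rho$ has eigenvalue $N+2\rho$ on $P(T)$, and eigenvalue $2\rho$ on its orthogonal complement. Therefore $|\psi v|\ge|v|$ for all $v\in T$, and $|\psi v|\ge N|v|$ for $v\in P(T)$.

Now $\dim P(T)\ge d+1$. By the min–max principle, all singular values of $\psi$ are at least $1$, and $d+1$ of them are at least $N$. So $\psi$ is an isogeny, and
$$\deg_{\psi^*L}A\ge N^{2d+2},\qquad \deg_{\psi^*L}X\le(2N)^{2d}\deg_LX.\tag{4}$$
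By (2), it follows that
$$R_\psi\ge \frac{N^2}{4^d\deg_LX}=\Big(\frac\Lambda c\Big)^{1/\theta}\ge1 .$$
Thus (B) gives
$$\mu_\psi(X-y)\ge\Lambda.\tag{5}$$

By (3), the point $x$ lies in the set $\{z\in X:\|\psi(z-y)\|\le\Lambda-1\}$. By (5), this set is not Zariski dense in $X$. There are finitely many such sets and $X$ is irreducible, so their union is not dense. ∎

## 4. Proof of (ii)

Let $V$ be transverse, so that $H=A$ and we may take $p=0$. If $V=A$, there is no subgroup of codimension at least $d+1$ and the set in question is empty. In that case put $\varepsilon_1(K)=1$.

Otherwise let $X=\pi(V)\subsetneq A'$ be the reduction. It has dimension $d'=d-\dim S$. Choose $\lambda\ge1$ with $\|\pi x\|\le\lambda\|x\|$ for all $x$. Any integer $\lambda$ for which $L^{\otimes\lambda^2}\otimes\pi^*L'^{-1}$ is ample will do.

If $B$ has codimension at least $d+1$ in $A$, then $\pi(B)$ has codimension at least $d'+1$ in $A'$. Hence
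$$\pi\big(S_{d+1}(V_K,\Gamma_\varepsilon)\big)\subset S_{d'+1}\big(X_{\lambda K},\pi(\Gamma)_{\lambda\varepsilon}\big).$$
Take
$$\varepsilon=\varepsilon_1(K):=\varepsilon_0(\lambda K)/\lambda,\tag{6}$$
where $\varepsilon_0$ is computed for $X\subset A'$. By the Proposition, the right side of the inclusion is not dense in $X$. Since $\pi:V\to X$ is surjective, (ii) follows. ∎

## 5. Proof of (i)

Let $V\subset H+p$ be weak-transverse. If $H=A$, apply (ii) with $\Gamma=0$. So assume $H\ne A$, and choose $p\in H^\perp$. Put $Q=P_H$ and $e=1-Q$. Every $x\in V$ satisfies $x=ex+p$. We shall reduce to (ii) for $V-p$, which is transverse in $H$.

Let $f_1,\dots,f_m$ be a $\mathbb Q$-basis of $E_{\mathbb Q}Q$. The points $f_ip$ are linearly independent over $\mathbb Q$. Indeed, suppose $f\in E_{\mathbb Q}Q$ and $fp=0$. Then a nonzero multiple of $f$ is an endomorphism that kills $H$ and $p$, and hence $V$. Weak transversality forces $f=0$.

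The Gram matrix $(\langle f_ip,f_jp\rangle)$ therefore has a least eigenvalue $\sigma>0$. Put $\delta=(\sigma/\sum|f_i|^2)^{1/2}$. Writing $fQ=\sum a_if_i$ and applying the Cauchy–Schwarz inequality, we get
$$\delta\,|fQ|\le\Big(\sigma\sum a_i^2\Big)^{1/2}\le\|fQp\|=\|fp\|\qquad(f\in E_{\mathbb Q}).\tag{7}$$
With $\varepsilon_1$ computed for $V-p\subset H$, set
$$C=2+2K/\delta,\qquad \varepsilon=\min\{\delta/2,\ \varepsilon_1(K)/C\}.\tag{8}$$

Let $x\in V_K\cap(B+\mathcal O_\varepsilon)$, with $\operatorname{codim}B\ge d+1$. If $f\in E_{\mathbb Q}$ kills $B$, then $\|fx\|\le\varepsilon|f|$. By (7) and (1),
$$\delta\,(|f|-|fe|)\le\delta|fQ|\le\|fx-fex\|\le\tfrac\delta2|f|+K|fe| .$$
Rearranging gives
$$|f|\le C\,|fe|\qquad\text{for every } f\in E_{\mathbb Q}\text{ that kills }B.\tag{9}$$
We apply (9) twice.

First take $f=P_{B+H}$. Then $fe=0$, so $f=0$, which means $B+H=A$. Consequently the identity component $B'$ of $B\cap H$ has codimension at least $d+1$ in $H$.

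Next let $H'$ be the orthogonal complement of $B'$ in $H$. Then $A=B+H'$ and $B\cap H'$ is finite. Take for $f$ the projection onto $H'$ along $B$. Its restriction to $H$ is the orthogonal projection onto $H'$, so $|fe|\le1$. By (9) we get $|f|\le C$, and hence $\|fx\|\le C\varepsilon$.

The point $z=x-p\in H$ satisfies $\|z\|=\|ex\|\le K$, and
$$z=(z-fz)-fp+fx .$$
Here $z-fz\in B'$. The term $-fp$ lies in the group $\Gamma$ of points of $H$ whose class modulo torsion belongs to $E_{\mathbb Q}\,p$. This group has finite rank and does not depend on $x$ or $B$. Finally, $fx\in H$ has norm at most $C\varepsilon\le\varepsilon_1(K)$.

We have shown that
$$S_{d+1}(V_K,\mathcal O_\varepsilon)-p\ \subset\ S_{d+1}\big((V-p)_K,\Gamma_{\varepsilon_1(K)}\big),$$
where the right side is formed in $H$. By (ii), it is not dense in $V-p$. This proves (i) and completes the proof of the Theorem. ∎

## 6. Remarks

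**Effectivity.** The value of $\varepsilon$ in (ii) is an explicit function of $K$, the constants $c,\theta$ of the hypothesis, the dimension and degree of $X$, and the constants $\rho,\lambda$. Part (i) also involves $\delta$, which comes from one Gram matrix of Néron–Tate pairings. It plays the role of the constants $c(p)$ and $\varepsilon_0(p)$ in [V]. For fixed $V$ we obtain $\varepsilon\gg(K+1)^{-1/(2\theta)}$ in (ii), and $\varepsilon\gg(K+1)^{-1-1/(2\theta)}$ in (i).

**Unconditional cases.** Hypothesis (B) is used once, to pass from (4) to (5). Any lower bound for $\mu_\psi(X-y)$ that tends to infinity with $N$ under (4), uniformly in $y$, serves equally well.

For example, suppose that $A$ has a positive density of ordinary primes. By [G] and [CVV, §2.4], for every $\eta>0$,
$$\mu_\psi(X)^2\gg_{A,L,\eta}\frac{(\deg_{\psi^*L}A)^{1/q-\eta}}{(\deg_{\psi^*L}X)^{1/q+\eta}}$$
for all isogenies $\psi$ and all transverse $X$ of codimension $q\ge1$. Under (4), the right side is $\gg N^{2/q-(4d+2)\eta}$, which tends to infinity when $\eta$ is small. The condition on primes passes to abelian subvarieties, and $A'$ can be chosen to be one. So for such $A$ the same proof gives (i) and (ii) unconditionally. Here too $\varepsilon$ is independent of $\Gamma$, and it is effective whenever Galateau's constant is.

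## References

- [BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.
- [CL] A. Chambert-Loir, *Relations de dépendance et intersections exceptionnelles*, Séminaire Bourbaki, arXiv:1101.4738.
- [CVV] S. Checcoli, F. Veneziano, E. Viada, *A sharp Bogomolov-type bound*, New York J. Math. 18 (2012), 891–910.
- [G] A. Galateau, *Une minoration du minimum essentiel sur les variétés abéliennes*, Comment. Math. Helv. 85 (2010); arXiv:0807.0171.
- [Ha] P. Habegger, *Intersecting subvarieties of abelian varieties with algebraic subgroups of complementary dimension*, Invent. Math. 176 (2009).
- [HP] P. Habegger, J. Pila, *O-minimality and certain atypical intersections*, Ann. Sci. Éc. Norm. Supér. 49 (2016); arXiv:1409.0771.
- [HS] M. Hindry, J. Silverman, *Diophantine Geometry: An Introduction*, Springer, 2000.
- [P] B. Poonen, *Mordell–Lang plus Bogomolov*, Invent. Math. 137 (1999).
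- [R] G. Rémond, *Approximation diophantienne sur les variétés semi-abéliennes*, Ann. Sci. Éc. Norm. Supér. 36 (2003).
- [Sm] D. J. Smith, *Points and their multiples on curves in powers of simple abelian varieties*, arXiv:2610.10209.
- [V] E. Viada, *Lower bounds for the normalized height and non-dense subsets of varieties in an abelian variety*, arXiv:0806.0487; Int. J. Number Theory 6 (2010). Numbering refers to the arXiv version.
- [V1] E. Viada, *The intersection of a curve with a union of translated codimension-two subgroups in a power of an elliptic curve*, Algebra Number Theory 2 (2008).
- [V2] E. Viada, *Non-dense sets of subvarieties in a power of an elliptic curve*, arXiv:0711.3533.
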